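\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.0cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Locally connected Smale spaces]{Locally connected Smale spaces with planar or finitely ramified unstable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
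Nekrashevych asked whether every connected, locally connected Smale space is conjugate to an Anosov diffeomorphism. We prove that the answer is yes for all basic sets in manifolds of dimension at most four, and for all non-wandering, locally simply connected Smale spaces of dimension at most three. Both results come from two rigidity theorems, valid in every dimension, for non-wandering, connected, locally connected Smale spaces. If an unstable set is finitely ramified, then the system is a hyperbolic toral automorphism. If an unstable set is locally planar, then it is a line or a plane.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the classification of locally connected Smale spaces. Ruelle \cite{Rue} introduced Smale spaces as topological models for the basic sets of Smale \cite{Sma}. Putnam's homology theory \cite{Put}, whose functorial properties were established in \cite{Put} and by Deeley, Killough and Whittaker in \cite{DKW}, attaches invariants to every non-wandering Smale space. Its building blocks are the totally disconnected Smale spaces, which are exactly the shifts of finite type. At the opposite extreme are the connected, locally connected ones. There the invariants are understood for Anosov diffeomorphisms \cite{PY}, but it is not known whether any other example exists.

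Nekrashevych \cite[Question 1]{Nek} asked whether every connected, locally connected Smale space is conjugate to an Anosov diffeomorphism. He proved this when the local product structure lifts to a global one on a cover with virtually nilpotent deck group. He deduced it under a pinching condition generalizing that of Brin and Manning \cite{BM}, and also when the unstable sets are homeomorphic to $\R$, which generalizes the theorem of Franks \cite{Fra} and Newhouse \cite{New}. These results leave open whether the unstable sets can be, for instance, dendrites, gaskets or Sierpi\'nski carpets. Unstable sets with pieces like these are common once the stable sets are allowed to be disconnected, and this already happens for basic sets in $\R^4$. Attractors in dimension three were classified by Brown \cite{Bro}.

Our first main result, Theorem \ref{thm:ramified}, says that a non-wandering, connected, locally connected Smale space is a hyperbolic toral automorphism as soon as one unstable set contains one nonempty, relatively compact open set with finite boundary. Nothing is assumed about rates of expansion, the fundamental group, or the dimension of the stable sets. The second main result, Theorem \ref{thm:planar}, says that if a nonempty open subset of an unstable set embeds in the plane, then all unstable sets are lines or all are planes.

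Together they answer Nekrashevych's question in two settings. A connected, locally connected basic set in a manifold of dimension at most four is a point, a torus carrying a hyperbolic automorphism, or a whole component of the manifold (Corollary \ref{cor:basic}). A non-wandering, connected, locally connected and locally simply connected Smale space of dimension at most three is a point or a hyperbolic toral automorphism (Corollary \ref{cor:three}). We do not settle the question in general. In particular, we cannot exclude a Smale space that is locally a product of two Menger curves, and we always assume that the system is non-wandering.

The difficulty in this subject is that a piece of an unstable set, moved a long way along the stable sets, may be distorted without bound. We find two classes of pieces for which this can be controlled. For a connected open set with finite boundary, the conditional Bowen measure bounds the diameter, and that measure does not change under the motion. The use of this measure to control holonomy recalls Hiraide's proof of the Franks--Newhouse theorem \cite{Hir}. For the holes of a planar unstable set we use a closing argument instead, related to the one that produces boundary periodic points in codimension one attractors \cite{Ply}. To recognize holes intrinsically we prove a local form of the Whitney--Tutte description of the faces of a planar graph. A version of that description for compact planar spaces is due to Richter and Thomassen \cite{RT}.

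The paper is arranged as follows. Section \ref{sec:prelim} collects what we need about Smale spaces and continua. Section \ref{sec:ramified} treats finitely ramified unstable sets. In Section \ref{sec:families} we show that unstable sets carry no invariant, locally finite family of infinite compact sets, and Section \ref{sec:planar} applies this to planar unstable sets. Section \ref{sec:summary} records the versions for stable sets and the consequences in low dimensions. The examples in the last section show that the hypotheses are needed.

\section{Preliminaries}\label{sec:prelim}

We first fix notation for Smale spaces, following \cite[Section 2.1]{Put}. We then note the elementary consequences of local connectedness, and finally list the classical results on continua that will be used.

\subsection{Smale spaces}

A \emph{Smale space} $(X,\phi)$ is a compact metric space $(X,d)$ with a homeomorphism $\phi$, constants $\ep_X>0$ and $0<\lambda<1$, and a continuous bracket $[x,y]\in X$ defined when $d(x,y)\le\ep_X$. The bracket satisfies
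\[
[x,x]=x,\qquad [x,[y,z]]=[x,z]=[[x,y],z],\qquad \phi[x,y]=[\phi x,\phi y]
\]
whenever these expressions make sense. For $0<\ep\le\ep_X$ put
\[
X^s(x,\ep)=\{y: d(x,y)<\ep,\ [x,y]=y\},\qquad X^u(x,\ep)=\{y: d(x,y)<\ep,\ [x,y]=x\}.
\]
It is required that $\phi$ contract the first of these sets, and $\phi^{-1}$ the second, by the factor $\lambda$.

The \emph{unstable set} $X^u(x)$ consists of the points $y$ with $d(\phi^{-n}x,\phi^{-n}y)\to0$ as $n\to\infty$. It carries the topology generated by the local unstable sets, which is locally compact, separable and metrizable. Closures, interiors and boundaries of subsets of $X^u(x)$ refer to this topology, and \emph{bounded} means relatively compact. Diameters always refer to $d$. Stable sets are defined symmetrically. We use the following standard facts, after decreasing $\ep_X$ if necessary.

\begin{itemize}
\item[(S1)] If $d(\phi^{-n}x,\phi^{-n}y)<\ep\le\ep_X$ for all $n\ge0$, then $y\in X^u(x,\ep)$. Two orbits that stay within $\ep_X$ of each other coincide.
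\item[(S2)] If $K$ is a compact subset of an unstable set and $\ep>0$, then $\phi^{-n}K$ lies in a local unstable set of radius $\ep$ for all large $n$.
\item[(S3)] There is $\ep_0>0$ with the following properties. For $y\in X^s(x,\ep_0)$, the map $w\mapsto[w,y]$ is a homeomorphism from $X^u(x,\ep_0)$ onto an open subset of $X^u(y)$, with inverse $w\mapsto[w,x]$, and $[w,y]\in X^s(w,\ep_X)$. For open sets $U\subset X^u(x,\ep_0)$ and $S\subset X^s(x,\ep_0)$, the bracket is a homeomorphism from $U\times S$ onto an open subset $[U,S]$ of $X$.
\end{itemize}
We call $[U,S]$ a \emph{box} and the sets $[U,y]$, $y\in S$, its \emph{plaques}. A local unstable set of radius at most $\ep_0$ that is contained in a box lies in a single plaque.

By the spectral decomposition theorem, a non-wandering, connected Smale space is mixing. For an infinite mixing Smale space we have two further facts.
\begin{itemize}
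\item[(S4)] Every stable set and every unstable set is dense in $X$.
\item[(S5)] The unstable sets carry Radon measures, all denoted by $\mu$, that are positive on nonempty open sets, are preserved by the maps $w\mapsto[w,y]$ of (S3), and satisfy $\mu(\phi E)=e^{h}\mu(E)$, where $h>0$ is the entropy. See \cite{RS}, \cite[Chapter 7]{Rue} and \cite{KP}.
\end{itemize}
Covering $X$ by finitely many small boxes, we obtain from (S5) that
\begin{equation}\label{eq:lower}
\inf_{x\in X}\mu(X^u(x,\ep))>0\qquad\text{for every }\ep>0.
\end{equation}

\subsection{Locally connected Smale spaces}

To shorten the statements, we make the following definition.

\begin{definition}
A \emph{Peano Smale space} is a non-wandering Smale space that is connected, locally connected and has more than one point.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $(X,\phi)$ be a Peano Smale space. The following statements hold, as do their analogues with stable and unstable sets exchanged.
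\begin{enumerate}
\item For every $\ep>0$ there is $\delta>0$ such that each $X^u(x,\delta)$ lies in a connected subset of $X^u(x,\ep)$.
\item Unstable sets are connected, locally connected and not compact.
\item If $K$ is a connected subset of an unstable set and $\diam K<\ep\le\ep_0$, then $K\subset X^u(z,\ep)$ for every $z\in K$.
\item If $O$ is a nonempty open subset of an unstable set and $x\in X$, then $X^s(x)$ meets $O$, and $x$ has an open neighbourhood in $X^u(x)$ that is homeomorphic to an open subset of $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ is compact and locally connected, every sufficiently small ball lies in a connected set of small diameter. Applying $w\mapsto[w,x]$ to such a set gives (1), and hence local connectedness of unstable sets. Connectedness follows from (1) and (S2). A compact unstable set would equal $X$ by (S4), and then (S2) would make $X$ a point. This proves (2).

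For (3), the set $K\cap X^u(z,\ep)$ is open in $K$, and it is closed in $K$ by continuity of the bracket.

For (4), the dense set $X^s(x)$ meets a box $[U,S]$ with $U\subset O$, so it contains a point $z\in O$. For large $n$ we have $\phi^nz\in X^s(\phi^nx,\ep_0)$, and $w\mapsto\phi^{-n}[\phi^nw,\phi^nz]$ is a homeomorphism from a neighbourhood of $x$ onto a neighbourhood of $z$.
\end{proof}

We will use the codimension one theorem of Nekrashevych in the following form.

\begin{thm}[\cite{Nek}]\label{thm:nek}
A connected, locally connected Smale space whose unstable sets are homeomorphic to $\R$ is conjugate to a hyperbolic automorphism of a torus.
\end{thm}

\subsection{Continua}

A \emph{Peano continuum} is a compact, connected, locally connected metric space. A \emph{simple triod} is a union of three arcs that meet only in a common endpoint. In the following list $A$ is a connected, locally connected, locally compact, separable metric space with more than one point. A point $c\in A$ is a \emph{local separating point} if it has an open neighbourhood $U$ such that $U\setminus\{c\}$ is a disjoint union of two open sets, both accumulating at $c$.

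\begin{itemize}
\item[(C1)] Connected open subsets of $A$ are arcwise connected, and every point has arbitrarily small neighbourhoods that are Peano continua \cite[Chapter VIII]{Nad}.
\item[(C2)] In a Peano continuum with no simple closed curve, every point has arbitrarily small open neighbourhoods with finite boundary. A nondegenerate Peano continuum with no simple triod is an arc or a simple closed curve \cite[Chapters VIII and X]{Nad}.
\item[(C3)] All but countably many local separating points of $A$ have arbitrarily small open neighbourhoods with two boundary points \cite[Chapter III, \S9]{Why}.
\item[(C4)] If the union and the intersection of two compact sets are Peano continua, then so are the two sets \cite[\S\S46 and 49]{Kur}.
\item[(C5)] For a Peano continuum $L\subset\R^2$ and $\delta>0$, only finitely many components of $\R^2\setminus L$ have diameter at least $\delta$. If $L$ is nondegenerate and has no cut point, then each of these components is bounded by a simple closed curve \cite[\S61]{Kur}.
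\end{itemize}
We also need one fact from topological dynamics.
\begin{itemize}
\item[(C6)] Let $f$ be a homeomorphism of a compact metric space $K$. If there is $\delta>0$ such that $d(f^jz,f^jz')\le\delta$ for all $j\ge0$ implies $z=z'$, then $K$ is finite \cite{CK}.
\end{itemize}

\section{Finitely ramified unstable sets}\label{sec:ramified}

Call an unstable set \emph{finitely ramified} if it contains a nonempty bounded open set with finite boundary. This is a weak requirement, since only one such open set is asked for.

\begin{thm}\label{thm:ramified}
Let $(X,\phi)$ be a Peano Smale space with a finitely ramified unstable set. Then every unstable set is homeomorphic to $\R$, and $(X,\phi)$ is conjugate to a hyperbolic automorphism of a torus.
\end{thm}

The proof occupies four lemmas. We show that holonomy along stable sets is equicontinuous, deduce that the unstable sets are locally homogeneous, and then recognize them as lines.

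Throughout this section $(X,\phi)$ is as in the theorem. Passing to a component of the given open set, we find an integer $N\ge1$ for which the following objects exist. A \emph{region} is a nonempty, bounded, connected open subset of an unstable set with at most $N$ boundary points. The image of a region under $\phi^{-1}$ is a region, so by (S5) there are regions of arbitrarily small measure.

\begin{lemma}\label{lem:measure}
For $0<\ep\le\ep_0$ there is $m(\ep)>0$ such that every region $O$ with $\mu(O)<m(\ep)$ satisfies $\overline O\subset X^u(z,\ep)$ for all $z\in\overline O$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(3), it is enough to give a positive lower bound for the measure of a region $O$ with $\diam O\ge\ep/2$. Put $\eta=\ep/(10N)$ and fix $z_0\in O$. Some point of $O$ is further than $\ep/5$ from $z_0$. Since $O$ is connected, there are points $z_i\in O$ with $d(z_0,z_i)=2i\eta$ for $0\le i\le N$. The $N+1$ open balls of radius $\eta$ about these points are disjoint, so one of them, say the one about $z_i$, misses $\partial O$.

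By Lemma \ref{lem:basic}(1), there is $\delta>0$, depending only on $\eta$, such that $X^u(z_i,\delta)$ lies in a connected subset of $X^u(z_i,\eta)$. This connected set meets $O$ and misses $\partial O$, so it is contained in $O$. Now apply \eqref{eq:lower}.
\end{proof}

A \emph{chain} from $x$ to $x'$ is a finite sequence $x=x_0,\dots,x_r=x'$ with $x_{i+1}\in X^s(x_i,\ep_0)$. Since stable sets are connected, any two points of the same stable set are joined by a chain. The \emph{holonomy} along the chain sends $w=w_0$ to $w_r$, where $w_{i+1}=[w_i,x_{i+1}]$. It is defined on the open set of those $w$ for which $w_i\in X^u(x_i,\ep_0)$ for $0\le i\le r$. It is a measure preserving homeomorphism between open subsets of $X^u(x)$ and $X^u(x')$, and its inverse is the holonomy along the reversed chain. In particular, if its domain contains the closure of a region, then it maps that region onto a region of the same measure.

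\begin{lemma}\label{lem:transport}
If $O$ is a region containing $x$ and $\mu(O)<m(\ep_0)$, then the holonomy along every chain starting at $x$ is defined on $\overline O$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:measure}, $\overline O\subset X^u(x_0,\ep_0)$. By (S3) and (S5), $[O,x_1]$ is a region that contains $x_1$ and has the same measure as $O$. Its closure therefore lies in $X^u(x_1,\ep_0)$, and we continue by induction.
\end{proof}

\begin{lemma}\label{lem:cover}
For every $m>0$ there is $\delta>0$ such that each set $X^u(x,\delta)$, $x\in X$, is contained in a region of measure less than $m$.
\end{lemma}

\begin{proof}
We may assume that $m\le m(\ep_0)$. Fix a region $O$ with $\mu(O)<m$. Given $x\in X$, choose $z\in O\cap X^s(x)$ by Lemma \ref{lem:basic}(4). By Lemma \ref{lem:transport}, the holonomy along a chain from $z$ to $x$ carries $O$ to a region $O_x$ containing $x$. The boxes $[O_x,X^s(x,\ep_0)]$ cover $X$, and all their plaques are regions of measure $\mu(O)$. A Lebesgue number $\delta\le\ep_0$ for this cover has the required property.
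\end{proof}

\begin{lemma}\label{lem:homogeneous}
For any $x,x'\in X$ there is a homeomorphism from an open neighbourhood of $x$ in $X^u(x)$ onto an open neighbourhood of $x'$ in $X^u(x')$ that sends $x$ to $x'$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:transport} and \ref{lem:cover}, there is $0<\delta\le\ep_0$ such that the holonomy along every chain starting at any point $y$ is defined on $X^u(y,\delta)$.

We claim that the restrictions of these holonomies to the sets $X^u(y,\delta/2)$ have a common modulus of continuity. Let $0<\ep<\delta/2$. By Lemma \ref{lem:cover}, two sufficiently close points $w,w'\in X^u(y,\delta/2)$ lie in a region $O$ with $\mu(O)<m(\ep)$. By Lemma \ref{lem:measure}, $\overline O\subset X^u(w,\ep)\subset X^u(y,\delta)$. The image of $O$ is thus a region of measure less than $m(\ep)$, so the images of $w$ and $w'$ are within $\ep$ of each other. This proves the claim.

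Using Lemma \ref{lem:basic}(4), choose $y_k\in X^s(x)\cap X^u(x')$ converging to $x'$ in $X^u(x')$. Let $h_k$ be the holonomy along a chain from $x$ to $y_k$, and let $g_k$ be its inverse. For large $k$, the maps $h_k$ are defined and equicontinuous on a fixed compact neighbourhood of $x$, and the maps $g_k$ on a fixed compact neighbourhood of $x'$. Their values lie in fixed compact subsets of $X^u(x')$ and $X^u(x)$. By the Arzel\`a--Ascoli theorem we may assume that $h_k\to h$ and $g_k\to g$ uniformly. Then $h(x)=x'$ and $g(x')=x$. Moreover, $g\circ h$ is the identity near $x$ and $h\circ g$ is the identity near $x'$. A restriction of $h$ is the required homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ramified}]
Let $O$ be a region and let $O_1$ be the interior of $\overline O$. The boundary of $O_1$ is contained in $\partial O$, and it is nonempty because the unstable set is connected and not compact. Let $c\in\partial O_1$, and let $U$ be an open neighbourhood of $c$ containing no other point of $\partial O_1$. Then $U\setminus\{c\}$ is the disjoint union of the open sets $U\cap O_1$ and $U\setminus\overline O$, and both accumulate at $c$. So $c$ is a local separating point.

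By Lemma \ref{lem:homogeneous}, every point of every unstable set is a local separating point. Unstable sets are uncountable, so (C3) gives a point with arbitrarily small neighbourhoods having two boundary points. By Lemma \ref{lem:homogeneous} again, every point has such neighbourhoods. Hence no unstable set contains a simple triod. By (C1) and (C2), each unstable set is a one-dimensional manifold, possibly with boundary. It has no boundary by Lemma \ref{lem:homogeneous}, and it is connected and not compact, so it is homeomorphic to $\R$. Theorem \ref{thm:nek} finishes the proof.
\end{proof}

\begin{cor}\label{cor:loops}
If a Peano Smale space has no finitely ramified unstable set, then every nonempty open subset of every unstable set contains a simple closed curve.
\end{cor}

\begin{proof}
Otherwise (C1) gives a point with a neighbourhood that is a Peano continuum without simple closed curves. By (C2), its unstable set is finitely ramified.
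\end{proof}

\section{Invariant families of compact sets}\label{sec:families}

The argument of the last section depends on the finiteness of the boundary. The next theorem has no such restriction. It applies to any class of compact sets that is recognized by the local topology of the unstable sets and has only finitely many members at each place and scale.

\begin{thm}\label{thm:families}
Let $(X,\phi)$ be a Peano Smale space. Let $\FF$ be a family of infinite compact sets, each contained in some unstable set, with the following properties.
\begin{enumerate}
\item $K\in\FF$ if and only if $\phi K\in\FF$.
\item If $K\subset X^u(x,\ep_0)$ is compact and $y\in X^s(x,\ep_0)$, then $K\in\FF$ if and only if $[K,y]\in\FF$.
\item Each $x\in X$ has a neighbourhood in $X^u(x)$ which, for every $\delta>0$, contains only finitely many members of $\FF$ of diameter at least $\delta$.
\end{enumerate}
Then $\FF$ is empty.
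\end{thm}

For the remainder of the section we fix such a family, and we put $\eta=\ep_0/2$. For $K\subset X^u(x,\eta)$ and $y\in X^s(x,\eta)$, the homeomorphism $K\to[K,y]$ given by $w\mapsto[w,y]$ is an \emph{elementary slide}. A \emph{slide} is a conjugate of an elementary slide by a power of $\phi$. Two members of $\FF$ are \emph{equivalent} if one is carried onto the other by a finite composition of slides and their inverses. The map $\phi$ permutes the equivalence classes. We will show that a class can be neither periodic nor non-periodic under this action.

\begin{lemma}\label{lem:periodic}
There is no equivalence class $\CC$ with $\phi^k\CC=\CC$ for some $k\ge1$.
\end{lemma}

\begin{proof}
Suppose there is, and take $K\in\CC$. Let $g\colon\phi^kK\to K$ be a composition of slides and their inverses, and put $f=g\circ\phi^k$, a homeomorphism of $K$. By (S3) and the contraction of local stable sets, there is a constant $c$ such that $d(\phi^ngw,\phi^nw)\le c\lambda^n$ for all $w\in\phi^kK$ and $n\ge0$. For $z\in K$ and $n,j\ge0$, it follows that
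\begin{equation}\label{eq:shadow}
d(\phi^nf^jz,\phi^{n+jk}z)\le\sum_{i=0}^{j-1}d\bigl(\phi^{n+ik}f^{j-i}z,\ \phi^{n+(i+1)k}f^{j-i-1}z\bigr)\le\frac{c\lambda^n}{1-\lambda^k}.
\end{equation}

Choose $\theta>0$ such that $d(a,b)\le3\theta$ implies $d(\phi^ia,\phi^ib)\le\ep_X$ for $0\le i\le k$. Fix $n$ for which the right side of \eqref{eq:shadow} is at most $\theta$. By (S2) and uniform continuity, there is $\delta>0$ such that any $z,z'\in K$ with $d(z,z')\le\delta$ satisfy $d(\phi^iz,\phi^iz')\le\theta$ for all integers $i\le n$.

Now suppose that $z,z'\in K$ satisfy $d(f^jz,f^jz')\le\delta$ for all $j\ge0$. Then $d(\phi^nf^jz,\phi^nf^jz')\le\theta$, so \eqref{eq:shadow} gives $d(\phi^{n+jk}z,\phi^{n+jk}z')\le3\theta$ for all $j\ge0$. The whole orbits of $z$ and $z'$ therefore stay within $\ep_X$ of each other, and $z=z'$ by (S1). By (C6), $K$ is finite, a contradiction.
\end{proof}

Cover $X$ by finitely many boxes $[U_i,X^s(x_i,\eta)]$, where $U_i\subset X^u(x_i,\eta)$ is an open neighbourhood of $x_i$ with the finiteness property (3). Let $\eta_1<\eta$ be such that every ball of radius $\eta_1$ lies in one of these boxes. Call $K\in\FF$ \emph{small} if $K\subset X^u(z,\eta_1)$ for every $z\in K$. If $K$ is small, then so is $\phi^{-1}K$.

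\begin{lemma}\label{lem:finite}
For each $\delta>0$ there are finitely many pairs $(i,K')$, with $K'\in\FF$ and $K'\subset U_i$, such that every small $K\in\FF$ with $\diam K\ge\delta$ equals $[K',y]$ for one of these pairs and some $y\in X^s(x_i,\eta)$.
\end{lemma}

\begin{proof}
A small $K$ lies in a plaque $[U_i,y]$ of one of the boxes. So $K=[K',y]$ with $K'=[K,x_i]\subset U_i$, and $K'\in\FF$ by (2). By uniform continuity of the bracket, $\diam K'$ is bounded below in terms of $\delta$. Now apply (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}]
Choose $0<\delta_1<\eta_1$ such that $d(a,b)<\delta_1$ implies $d(\phi a,\phi b)<\eta_1$. Call $K\in\FF$ \emph{normal} if it is small and $\diam K\ge\delta_1$.

Every $K\in\FF$ has a normal iterate. Indeed, by (S1) and (S2) there is a least integer $n$ with $\diam\phi^nK\ge\delta_1$. Then $\diam\phi^iK<\eta_1$ for all $i\le n$, so $\phi^nK$ is small by (S1). By Lemma \ref{lem:finite}, only finitely many equivalence classes contain a normal set.

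Suppose that $\FF$ is nonempty, and let $\CC$ be an equivalence class. By Lemma \ref{lem:periodic}, the classes $\phi^n\CC$ are distinct. So there is $M$ such that $\phi^n\CC$ contains no normal set when $|n|>M$. Every member of the class $\DD=\phi^{-M}\CC$ is then of the form $\phi^{-j}K$ with $K$ normal and $0\le j\le2M$. Hence all members of $\DD$ are small, and their diameters have a positive lower bound.

Put
\[
Z=\bigcup_{K\in\DD}\partial K,
\]
each boundary being taken in the unstable set containing $K$. This set is nonempty, because unstable sets are connected and not compact. Let $z\in\partial K$ with $K\in\DD$, and let $y\in X^s(z,\eta)$. Since $K$ is small, $[K,y]$ is an elementary slide of $K$ and belongs to $\DD$. By (S3), its boundary contains $[z,y]=y$. Thus $X^s(z,\eta)\subset Z$ for every $z\in Z$. It follows that $Z$ meets each stable set in an open and closed subset. Stable sets are connected, so $Z$ contains one of them, and $Z$ is dense in $X$ by (S4).

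On the other hand, Lemma \ref{lem:finite} shows that $Z$ is contained in finitely many sets of the form $[\partial K',X^s(x_i,\eta)]$. The boundary of the closed set $K'$ is closed and nowhere dense in $X^u(x_i)$. By (S3), each of these finitely many sets is nowhere dense in $X$. This contradicts the density of $Z$.
\end{proof}

\section{Planar unstable sets}\label{sec:planar}

We now combine the two preceding sections.

\begin{thm}\label{thm:planar}
Let $(X,\phi)$ be a Peano Smale space, and suppose that a nonempty open subset of some unstable set embeds in $\R^2$. Then one of the following holds.
\begin{enumerate}
\item Every unstable set is homeomorphic to $\R$, and $(X,\phi)$ is conjugate to a hyperbolic automorphism of a torus.
\item Every unstable set is homeomorphic to $\R^2$.
\end{enumerate}
\end{thm}

The plan is to apply Theorem \ref{thm:families} to the boundaries of the holes in the unstable sets. A hole depends a priori on a choice of planar embedding, so we begin with a definition that does not, and then compare the two notions. The \emph{inside} of a simple closed curve in $\R^2$ is the bounded component of its complement.

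\begin{definition}
A simple closed curve $J$ in an unstable set $A$ is \emph{one-sided} if there are an open set $U$ with $J\subset U\subset A$ and an embedding $e\colon U\to\R^2$ whose image misses the inside of $e(J)$.
\end{definition}

\begin{lemma}\label{lem:bridges}
Let $A$ be an unstable set of a Peano Smale space, and suppose that $A$ is not finitely ramified. If $J\subset A$ is one-sided, then $A\setminus J$ has no bounded component.
\end{lemma}

\begin{proof}
We may take $U$ to be bounded and connected. A \emph{bridge} is a component $Q$ of $U\setminus J$. Bridges are open, and the closure of $Q$ in $U$ is $Q\cup P(Q)$, where $P(Q)=\overline Q\cap J$ is nonempty. We say that $Q$ is \emph{attached} at the points of $P(Q)$. Call $Q$ \emph{short} if $\overline Q\subset U$, and \emph{long} otherwise. A short bridge has boundary $P(Q)$, which is then infinite because $A$ is not finitely ramified. We make three observations.

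(a) If $V\subset U$ is a connected open set meeting $J$, then every bridge $Q$ that meets $V$ is attached at a point of $V$. Otherwise $Q\cap V$ would be open and closed in $V$.

(b) Let $U'$ be an open neighbourhood of $J$ whose closure lies in $U$. The bridges are disjoint open sets covering the compact set $\partial U'$, so all but finitely many of them are contained in $U'$. In particular, there are only finitely many long bridges.

(c) If $Q\ne Q'$ are bridges, then there are no four distinct points $a,c,b,d$, in this cyclic order on $J$, with $a,b\in P(Q)$ and $c,d\in P(Q')$. Suppose there were. Join a point of $Q$ near $a$ to $a$ by a small arc, using (C1), and stop the arc when it first meets $J$. Doing the same at $b$, we obtain an arc with interior in $Q$ and endpoints on $J$ close to $a$ and $b$. Similarly there is an arc with interior in $Q'$ and endpoints close to $c$ and $d$. Their images under $e$ are disjoint arcs outside $e(J)$ with alternating endpoints on $e(J)$, which is impossible in the plane. In particular, $P(Q)\cap P(Q')$ has at most three points.

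We first show that there are no short bridges. Suppose that $Q$ is short. A \emph{gap} is a component of $J\setminus P(Q)$. It is an open arc with two endpoints in $P(Q)$. By (c), a bridge attached at a point of a gap $G$ has all its points of attachment in $\overline G$.

If no long bridge is attached in $G$, let $W$ be the union of $G$ and all bridges attached in $G$. By (a) and (b), $W$ is a bounded open set whose boundary consists of at most the two endpoints of $G$. This is excluded. So every gap contains a point of attachment of a long bridge. As a bridge is attached in at most one gap, there are only finitely many gaps.

A bridge $Q'\ne Q$ that is attached in no gap satisfies $P(Q')\subset P(Q)$. It has at most three points of attachment, so it is long. Let $F$ be the finite set consisting of the endpoints of the gaps and the points of attachment of these finitely many bridges. Then $P(Q)\setminus F$ is open in $J$, and no bridge other than $Q$ is attached there. By (a), $Q\cup(P(Q)\setminus F)$ is a bounded open set with boundary contained in $F$. This contradiction shows that all bridges are long, so there are only finitely many.

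Finally, suppose that $O$ is a bounded component of $A\setminus J$. Let $P_1$ be the union of the sets $P(Q)$ over the bridges $Q\subset O$, and let $P_2$ be the union over the remaining bridges. Both sets are closed, $\partial O=P_1$, and $P_1\cap P_2$ is finite by (c). Also $P_1\cup P_2=J$, since by (a) an open arc of $J$ free of attachments would be open in $A$ and have finite boundary. By (a), the set $O\cup(J\setminus P_2)$ is open. It is nonempty and bounded, and its boundary lies in $P_1\cap P_2$. This is again a contradiction.
\end{proof}

By a \emph{chart} at a point $x$ we mean a neighbourhood $L$ of $x$ in $X^u(x)$ that is a Peano continuum, identified with a subset of $\R^2$, together with an open round disc $\Delta\subset\R^2$ centred at $x$ such that $\Delta\cap L$ lies in the interior of $L$ in $X^u(x)$. Under the hypothesis of Theorem \ref{thm:planar}, there is a chart at every point, by Lemma \ref{lem:basic}(4) and (C1).

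\begin{lemma}\label{lem:holes}
Let $(X,\phi)$ be a Peano Smale space with no finitely ramified unstable set, and let $(L,\Delta)$ be a chart.
\begin{enumerate}
\item For each $\delta>0$, the set $\Delta\cap L$ contains only finitely many one-sided curves of diameter at least $\delta$.
\item If $\Delta\cap L$ contains no nonempty open subset of $\R^2$, then it contains a one-sided curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the unstable set containing $L$, and let $J\subset\Delta\cap L$ be one-sided. The inside $I$ of $J$ lies in $\Delta$. Hence $I\cap L$ is a bounded open subset of $A$ with boundary in $J$, that is, a union of bounded components of $A\setminus J$. It is empty by Lemma \ref{lem:bridges}. So $I$ is a component of $\R^2\setminus L$. Since $d$ and the Euclidean metric are uniformly equivalent on the compact set $L$, part (1) follows from (C5).

For (2), Corollary \ref{cor:loops} gives a simple closed curve $J_0\subset\Delta\cap L$. Let $I_0$ be its inside and put $L_0=L\cap\overline{I_0}$. Applying (C4) to $L_0$ and $L\setminus I_0$, we see that $L_0$ is a Peano continuum. If $c$ were a cut point of $L_0$, then some component of $L_0\setminus\{c\}$ would miss the connected set $J_0\setminus\{c\}$. That component would be a bounded open subset of $A$ with boundary $\{c\}$. So $L_0$ has no cut point.

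By hypothesis, $I_0$ is not contained in $L$. Hence $\R^2\setminus L_0$ has a component inside $I_0$. By (C5), this component is the inside of a simple closed curve $J\subset L_0$. It misses $L$, so $J$ is one-sided, with $U=\Delta\cap L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
If some unstable set is finitely ramified, then (1) holds by Theorem \ref{thm:ramified}. Assume that none is, and let $\FF$ be the family of all one-sided curves in all unstable sets. One-sidedness depends only on an arbitrarily small neighbourhood of the curve, so $\FF$ has properties (1) and (2) of Theorem \ref{thm:families}. It has property (3) by Lemma \ref{lem:holes}(1). Therefore $\FF$ is empty.

By Lemma \ref{lem:holes}(2), some open subset of an unstable set is homeomorphic to $\R^2$. By Lemma \ref{lem:basic}(4), every point of $X$ has such a neighbourhood in its unstable set. Covering $X$ by boxes whose plaques are homeomorphic to $\R^2$ and using (S2), we find that every compact subset of an unstable set lies in an open set homeomorphic to $\R^2$. Each unstable set is thus a simply connected, noncompact surface without boundary. So (2) holds.
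\end{proof}

\section{Stable sets and consequences in low dimensions}\label{sec:summary}

Replacing $\phi$ by $\phi^{-1}$ exchanges stable and unstable sets, so the two main theorems have the following counterpart.

\begin{thm}\label{thm:stable}
Let $(X,\phi)$ be a Peano Smale space. If a stable set is finitely ramified, then $(X,\phi)$ is conjugate to a hyperbolic toral automorphism with one-dimensional stable sets. If a nonempty open subset of a stable set embeds in $\R^2$, then either the same conclusion holds or every stable set is homeomorphic to $\R^2$.
\end{thm}

By a \emph{basic set} of a $C^1$ diffeomorphism $f$ of a manifold $M$ we mean a compact, topologically transitive, locally maximal hyperbolic set $\Lambda$. With a suitable metric, $(\Lambda,f)$ is a non-wandering Smale space. Its unstable sets are the closed subsets $\Lambda\cap W^u(x)$ of the unstable manifolds, the latter having their intrinsic topology \cite[Chapter 7]{Rue}.

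\begin{cor}\label{cor:basic}
Let $\Lambda$ be a connected, locally connected basic set of a diffeomorphism $f$ of $M$, with more than one point.
\begin{enumerate}
\item If $\dim E^u\le2$, then either $f|_\Lambda$ is conjugate to a hyperbolic toral automorphism or $W^u(x)\subset\Lambda$ for every $x\in\Lambda$.
\item If $\dim M\le4$, then either $f|_\Lambda$ is conjugate to a hyperbolic automorphism of $\T^2$ or $\T^3$, or $\Lambda$ is a component of $M$. In both cases $f|_\Lambda$ is conjugate to an Anosov diffeomorphism.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) the unstable sets embed in the plane, so Theorem \ref{thm:planar} applies. If they are homeomorphic to $\R^2$, then $\dim E^u=2$, and $\Lambda\cap W^u(x)$ is open in $W^u(x)$ by invariance of domain. It is also closed, so it equals $W^u(x)$.

In (2), either one of $E^u$ and $E^s$ has dimension at most one, or both have dimension two. By Theorems \ref{thm:planar} and \ref{thm:stable}, either $f|_\Lambda$ is conjugate to a hyperbolic toral automorphism, or all stable and unstable sets are planes. In both cases $\Lambda$ is a closed topological manifold. If its dimension equals that of $M$, then it is open in $M$ by invariance of domain, and so it is a component of $M$. Otherwise we are in the toral case, and the torus has dimension two or three.
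\end{proof}

In the next result no ambient manifold is assumed. Dimension means covering dimension, and \emph{locally simply connected} means that every neighbourhood $V$ of a point contains a smaller one whose loops are null-homotopic in $V$. Absolute neighbourhood retracts have this property.

\begin{cor}\label{cor:three}
Let $(X,\phi)$ be a Peano Smale space. It is conjugate to a hyperbolic toral automorphism in each of the following cases.
\begin{enumerate}
\item Some nonempty open subset of $X$ contains no embedded two-dimensional torus.
\item $\dim X\le2$ and the \v Cech cohomology group $\check H^2(X;\Q)$ is finite dimensional.
\item $\dim X\le3$ and $X$ is locally simply connected.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $(X,\phi)$ is not conjugate to a hyperbolic toral automorphism. By Theorems \ref{thm:ramified} and \ref{thm:stable}, no stable or unstable set is finitely ramified. By Corollary \ref{cor:loops}, for every $x\in X$ and $0<\ep\le\ep_0$ there are simple closed curves $J^u\subset X^u(x,\ep)$ and $J^s\subset X^s(x,\ep)$. Then $[J^u,J^s]$ is an embedded torus, as close to $x$ as we wish. So (1) fails.

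It follows that for every $k$ the space $X$ contains a union $T$ of $k$ disjoint tori. If $\dim X\le2$, then $\check H^3(X,T;\Q)=0$, so $\check H^2(X;\Q)$ maps onto $\check H^2(T;\Q)\cong\Q^k$. So (2) fails.

Suppose that $X$ is locally simply connected. The local stable and unstable sets are retracts of boxes, so they have the same property. We may therefore choose $J^u$ to be null-homotopic in a compact set $L^u\subset X^u(x,\ep_0)$. The restriction $\check H^1(L^u;\Q)\to\check H^1(J^u;\Q)$ is zero, and hence $\check H^2(L^u,J^u;\Q)\ne0$. Choose $(L^s,J^s)$ in the same way. By the K\"unneth formula, the product of these two compact pairs has nonzero rational \v Cech cohomology in degree four. Since $L^u\times L^s$ embeds in $X$, we get $\dim X\ge4$. So (3) fails.
\end{proof}

\begin{remark}
Theorem \ref{thm:ramified} determines Putnam's homology for the spaces it covers. If $X$ is the torus $\T^n$ and the unstable sets are lines, then $H^s_k(X,\phi)\cong H^{1-k}(\T^n;\Z)$ by \cite[Theorem 3.7]{PY}. That theorem answers Putnam's question about contractible unstable sets \cite[Question 8.3.2]{Put} when they are Euclidean spaces. For Peano Smale spaces with contractible unstable sets of dimension one, the Euclidean hypothesis is now automatic. Indeed, a contractible one-dimensional space contains no simple closed curve, so Corollary \ref{cor:loops} and Theorem \ref{thm:ramified} apply.
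\end{remark}

\section{Examples}\label{sec:examples}

The examples below show that both alternatives of Theorem \ref{thm:planar} occur and that the hypotheses of the main theorems cannot simply be dropped.

\begin{example}
A hyperbolic automorphism of $\T^2$ has lines as unstable sets, and the product of two such automorphisms has planes. A hyperbolic automorphism of $\T^3$ has lines in one direction and planes in the other. So all cases of Corollary \ref{cor:basic}(2) arise.
\end{example}

It is not enough for $X$ to be connected and for the unstable sets to be locally connected.

\begin{example}
Let $g$ be a hyperbolic rational map with connected Julia set $\mathcal J$. Then $\mathcal J$ is a Peano continuum and $g\colon\mathcal J\to\mathcal J$ is an expanding covering map. Its inverse limit is a connected, mixing Smale space. The unstable sets are locally homeomorphic to $\mathcal J$, and the stable sets are totally disconnected.

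For $g(z)=z^2-1$ the unstable sets are locally planar and finitely ramified, and they are neither lines nor planes. This system occurs as a basic set of a complex H\'enon map \cite{HO}, and hence in real dimension four. There are also hyperbolic rational maps whose Julia set is a Sierpi\'nski carpet \cite{Mil}. For these, the one-sided curves form a nonempty family with the three properties in Theorem \ref{thm:families}.

In both cases the proofs above break down at the same point. A stable set is not connected, so a region or a hole cannot be moved throughout it by small steps.
\end{example}

The results are also special to discrete time.

\begin{example}
Let $\Gamma$ be a torsion-free convex cocompact Kleinian group whose limit set is a Sierpi\'nski carpet. The non-wandering set of the geodesic flow of $\mathbb H^3/\Gamma$ is a connected, locally connected basic set of a flow. Its strong unstable sets are locally homeomorphic to the carpet. So Theorem \ref{thm:planar} has no analogue for flows.
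\end{example}

Finally, the Menger curve marks the limit of our methods. No nonempty open subset of it is planar, and no small nonempty open subset has finite boundary. We do not know whether it can be the local model for the unstable sets of a Peano Smale space.

\end{document}
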